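\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{The Listsize Capacity with Feedback: General Discrete Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The listsize capacity of a channel is the largest rate at which the $\rho$th moment of the number of messages consistent with the output can be driven to one. Bunte \& Lapidoth bounded this capacity in the presence of feedback and determined it for channels of positive zero-error capacity. Here it is determined for every discrete memoryless channel and every $\rho>0$. The single-letter formula is an infimum over ways of dividing the moment among fewer than $2(1+\rho)$ R\'{e}nyi orders. For $\rho\le 1$ it reduces to the smaller of Gallager's function and a Chernoff-type constant, divided by $\rho$. The growth exponent of the list-size moment is found at all rates.
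\end{abstract}

\begin{IEEEkeywords}
cutoff rate, feedback, guessing, listsize capacity, R\'{e}nyi entropy, tilted distribution, zero-error list decoding
\end{IEEEkeywords}

\section{INTRODUCTION}
\label{sec:intro}

We consider a discrete memoryless channel (DMC) $W$ with finite input alphabet $\X$, finite output alphabet $\Y$, and noiseless feedback. One of $M=\lceil e^{nR}\rceil$ equally likely messages is sent in $n$ channel uses.\footnote{Logarithms are natural and rates are in nats.} Before choosing each input, the transmitter sees all earlier outputs. The receiver may never discard the true message, so the best it can do is to report the list $\cL(Y^n)$ of all messages that could have produced the output $Y^n$. If the candidates are then tested one at a time, $|\cL(Y^n)|$ is the number of guesses needed under the least favorable order. For $\rho>0$, the \emph{listsize capacity with feedback} $C_{\rm fb}(\rho)$ is the supremum of the rates at which $\E[|\cL(Y^n)|^\rho]$ can be made to tend to one.

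Without feedback, this criterion was studied by Forney \cite{Forney}, Ahlswede, Cai \& Zhang \cite{ACZ}, and Telatar \cite{Telatar}, and no single-letter formula is known in general. Bunte \& Lapidoth \cite{BL} took up the problem with feedback. Let
\[
E_0(\rho)=\max_P\ -\ln\sum_{y}\Big(\sum_x P(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}
\]
be Gallager's function, and let $q^*$ be the largest probability that one input gives to a set of outputs unreachable from another input. For $q^*>0$ they showed that
\begin{equation}
\label{eq:BL}
\left(\frac1{R^*(\rho)}+\frac{\rho}{-\ln(1-q^*)}\right)^{-1}\le C_{\rm fb}(\rho)\le\frac{E_0(\rho)}{\rho},
\qquad R^*(\rho)=\sup_{\xi>0}\frac{E_0(\xi)}{\xi+\rho}.
\end{equation}
The right-hand side is the cutoff rate, which governs guessing in the best order \cite{Arikan}. They also proved that it is attained when the zero-error capacity is positive, that is, when $q^*=1$. For $q^*=0$ the capacity is zero. The range $0<q^*<1$ was left open apart from special families, and to our knowledge it has remained so.

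This paper determines $C_{\rm fb}(\rho)$ for all channels. Throughout, we use the convention
\begin{equation}
\label{eq:conv}
0^s=0\quad\text{for every } s\ge 0,\text{ including } s=0 .
\end{equation}
A \emph{split} of order $\rho$ is a finite list $\nu=((\theta_1,s_1),\dots,(\theta_k,s_k))$ of weights $\theta_j>0$ and orders $s_j\in[0,1]$ such that
\begin{equation}
\label{eq:split}
\sum_j\theta_j=1+\rho,\qquad \sum_j\theta_js_j=1 .
\end{equation}
Each term of a split is given its own input distribution. Define
\begin{equation}
\label{eq:G}
G(\nu)=\max_{P_1,\dots,P_k}\ -\ln\sum_y\prod_{j=1}^k\Big(\sum_xP_j(x)W(y|x)^{s_j}\Big)^{\theta_j},
\qquad F(\rho)=\inf_\nu G(\nu).
\end{equation}
We prove that $C_{\rm fb}(\rho)=F(\rho)/\rho$ and that splits with $k<2(1+\rho)$ suffice. For $\rho\le1$, which includes the mean list size, the formula becomes
\begin{equation}
\label{eq:closed}
C_{\rm fb}(\rho)=\frac{\min\{E_0(\rho),\Gamma\}}{\rho},
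\end{equation}
where
\begin{equation}
\label{eq:Gamma}
\Gamma=\min_{0\le a\le1}\Gamma(a),\qquad
\Gamma(a)=\max_{x,x'}\ -\ln\sum_yW(y|x)^{1-a}W(y|x')^{a}.
\end{equation}
By (\ref{eq:conv}), the last sum runs over the outputs common to $x$ and $x'$, so $\Gamma(0)=-\ln(1-q^*)$. Neither bound in (\ref{eq:BL}) is tight in general. On the other hand, whenever $q^*>0$ the cutoff rate is attained for all small $\rho$.

Our converse has a parallel in Hanawal \& Sundaresan's treatment \cite{HS} of the cipher system of Merhav \& Arikan \cite{MA}. They replace the guessing moment by an equivalent cost and then divide the order $\rho$ into two parts. A part $\theta$ is charged to the R\'{e}nyi entropy of order $1/(1+\theta)$. The remainder $\rho-\theta$ is charged to the logarithm of the number of keys, which caps the number of guesses. Finally $\theta$ is optimized. In our problem the cap is the list size, and the same division applied to the posterior gives a family of converse bounds (Remark~\ref{rem:HS}). Two further steps make these bounds tight. The moment is divided among several R\'{e}nyi orders, and the encoder selects a split afresh after each output, in such a way that the associated tilted posteriors are almost disjoint and can be served separately.

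Several ingredients are borrowed from elsewhere. The random coding step is that of \cite{Forney,Telatar}. Matching a tilted posterior to an input distribution goes back to Zigangirov \cite{Zig} and D'yachkov \cite{Dya}. Smoothing a maximum by a strongly convex penalty is standard \cite{Nesterov}. The Chernoff-type sums in (\ref{eq:Gamma}) were used by Nakibo\u{g}lu \& Zheng \cite{NZ} to bound the erasure exponent of error-free codes. The proofs below are self-contained.

Section~\ref{sec:cost} reduces the list-size moment to a cost that does not involve the number of messages. Section~\ref{sec:exponent} finds the exponent of that cost and states the main theorem. Section~\ref{sec:examples} evaluates the formula for several channels, and Section~\ref{sec:conclusion} lists what remains open. Two longer proofs are deferred to the appendices.

\section{List-size moments and the cost of an input strategy}
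\label{sec:cost}

A feedback code assigns to each message $m\in\{1,\dots,M\}$ and each history $y^{t-1}$, $1\le t\le n$, an input $f_t(m,y^{t-1})$. Put
\[
\mu_m(y^n)=\prod_{t=1}^nW\big(y_t\mid f_t(m,y^{t-1})\big),\qquad
\cL(y^n)=\{m:\mu_m(y^n)>0\}.
\]
Let $\Lambda_n(M,\rho)$ be the minimum of $\E[|\cL(Y^n)|^\rho]$ over all such codes, the message being uniform. Then
\[
C_{\rm fb}(\rho)=\sup\big\{R\ge0:\ \Lambda_n(\lceil e^{nR}\rceil,\rho)\to1\big\}.
\]

An \emph{input strategy} is a sequence of conditional distributions $P(x_t\mid x^{t-1},y^{t-1})$, $1\le t\le n$. Write $P(x^t\|y^{t-1})$ for the product of the first $t$ of them, and set
\begin{equation}
\label{eq:Z}
Z_{y^t}(s)=\sum_{x^t}P(x^t\|y^{t-1})\,W^t(y^t|x^t)^s,\qquad 0\le s\le1 .
\end{equation}
For the empty history, $Z(s)=1$. Note that $Z_{y^t}(1)$ is the probability of $y^t$. By (\ref{eq:conv}), $Z_{y^t}(0)$ is the probability that an independent copy of the input is consistent with $y^t$. The cost of interest is
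\begin{equation}
\label{eq:D}
D_n(\rho)=\min_{P}\sum_{y^n}Z_{y^n}(1)\,Z_{y^n}(0)^\rho ,
\end{equation}
where the minimum is over input strategies. Every code yields a strategy.

\begin{proposition}
\label{prop:code}
For all $n$, $M$ and $\rho>0$, we have $\Lambda_n(M,\rho)\ge M^\rho D_n(\rho)$.
\end{proposition}

\begin{IEEEproof}
Given a code, consider the messages that send $x^{t-1}$ along the history $y^{t-1}$. Let $P(x_t\mid x^{t-1},y^{t-1})$ be the fraction of them that send $x_t$ next, and define it arbitrarily if there are none. Then $P(x^n\|y^{n-1})$ is the fraction of all messages that send $x^n$ along $y^n$. Hence $Z_{y^n}(s)=M^{-1}\sum_m\mu_m(y^n)^s$. In particular, $Z_{y^n}(1)$ is the output distribution of the code and $|\cL(y^n)|=MZ_{y^n}(0)$.
\end{IEEEproof}

In the other direction, every strategy yields a code.

\begin{proposition}
\label{prop:random}
Let $u=M^\rho D_n(\rho)$. If $\rho\le1$, then $\Lambda_n(M,\rho)\le1+u$. If $\rho>1$, then $\Lambda_n(M,\rho)\le 1+c_\rho(u^{1/\rho}+u)$, where $c_\rho$ depends only on $\rho$.
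\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:random}.
\end{IEEEproof}

\begin{corollary}
\label{cor:equiv}
Suppose that $-\frac1n\ln D_n(\rho)$ converges to a finite limit $\Phi\ge 0$. Then $C_{\rm fb}(\rho)=\Phi/\rho$, and for every $R\ge0$,
\[
\lim_{n\to\infty}\frac1n\ln\Lambda_n(\lceil e^{nR}\rceil,\rho)=\max\{0,\rho R-\Phi\}.
\]
\end{corollary}

\begin{IEEEproof}
Here $u=\exp\{n(\rho R-\Phi)+o(n)\}$. By Propositions \ref{prop:code} and \ref{prop:random}, $\Lambda_n$ lies between $\max\{1,u\}$ and a constant multiple of $\max\{1,u\}$. Moreover, $\Lambda_n\to1$ when $u\to0$.
\end{IEEEproof}

It remains to show that the limit $\Phi$ exists and equals $F(\rho)$.

\section{Decay Exponent of the Cost}
\label{sec:exponent}

We first record how the sums (\ref{eq:Z}) evolve. Call a history $y^t$ \emph{live} if $Z_{y^t}(0)>0$. At a live history, $Z_{y^t}(s)>0$ for every $s$, and we can define the tilted posterior
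\begin{equation}
\label{eq:tilt}
\pi_s(x^t)=\frac{P(x^t\|y^{t-1})\,W^t(y^t|x^t)^s}{Z_{y^t}(s)} .
\end{equation}
If the next output is $y$, then
\begin{equation}
\label{eq:rec}
\frac{Z_{y^ty}(s)}{Z_{y^t}(s)}=\sum_xQ_s(x)W(y|x)^s,
\qquad Q_s(x)=\sum_{x^t}\pi_s(x^t)P(x\mid x^t,y^t).
\end{equation}
This ratio never exceeds one. At a history that is not live, all the sums vanish, and they also vanish at every extension of it.

The only split with one term is $((1+\rho,\frac1{1+\rho}))$, and its value is $E_0(\rho)$. For any split, taking all $P_j$ to be the same point mass makes the sum in (\ref{eq:G}) equal to one. Thus
\begin{equation}
\label{eq:Ffinite}
0\le F(\rho)\le E_0(\rho)<\infty .
\end{equation}

\subsection{Upper Bound on the Exponent}

\begin{proposition}[Upper Bound]
\label{prop:upper}
For all $n$ and $\rho>0$, we have $D_n(\rho)\ge e^{-nF(\rho)}$.
\end{proposition}

\begin{IEEEproof}
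Fix a strategy and a split $\nu$ with $G(\nu)<\infty$, and put $J(y^t)=\prod_jZ_{y^t}(s_j)^{\theta_j}$. H\"{o}lder's inequality gives $Z(s)\le Z(1)^sZ(0)^{1-s}$. By (\ref{eq:split}), $\sum_j\theta_js_j=1$ and $\sum_j\theta_j(1-s_j)=\rho$. Hence
\[
J(y^n)\le Z_{y^n}(1)\,Z_{y^n}(0)^\rho .
\]
At a live history, (\ref{eq:rec}) and the definition of $G$ give
\[
\sum_yJ(y^ty)=J(y^t)\sum_y\prod_j\Big(\sum_xQ_{s_j}(x)W(y|x)^{s_j}\Big)^{\theta_j}\ge e^{-G(\nu)}J(y^t).
\]
At any other history both sides are zero. Since $J=1$ at the empty history, $\sum_{y^n}J(y^n)\ge e^{-nG(\nu)}$. Now take the infimum over $\nu$.
\end{IEEEproof}

\begin{remark}
\label{rem:HS}
For $0\le\theta<\rho$, consider the split $((1+\theta,\frac1{1+\theta}),(\rho-\theta,0))$ and the strategy of a code. Then
\[
M^\rho J(y^n)=\Pr\{Y^n=y^n\}\exp\Big\{\theta H_{\frac1{1+\theta}}+(\rho-\theta)\ln|\cL(y^n)|\Big\},
\]
where $H_\alpha$ is the R\'{e}nyi entropy of the posterior distribution of the message. This is the division of $\rho$ used in \cite{HS}, with $\ln|\cL(y^n)|$ in place of the key length. The one-term split corresponds to $\theta=\rho$ and gives the upper bound in (\ref{eq:BL}).
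\end{remark}

\subsection{Lower Bound on the Exponent}
\label{sec:lower}

The maximum in (\ref{eq:G}) lets each term choose its own input distribution. An encoder can realize such a choice only if the tilted posteriors $\pi_{s_j}$ occupy nearly disjoint sets of input strings. This fails for a fixed split; at time zero, for instance, all tilted posteriors coincide. We therefore let the split depend on the history and penalize the spread of its orders. Two separated orders will then be used together only when their tilted posteriors are nearly disjoint.

Fix an integer $r\ge4$ and a real number $A\ge4$. Let $N=r^2$ and $\sigma_j=j/N$ for $0\le j\le N$. Define
\begin{align*}
\mathcal V&=\Big\{v\in[0,\infty)^{N+1}:\ \sum_jv_j=1+\rho,\ \ \sum_jv_j\sigma_j=1\Big\},\\
\Omega(v)&=\frac12\sum_jv_j^2+(2+\rho)N^2\sum_jv_j\sigma_j^2 .
\end{align*}
The set $\mathcal V$ is compact and convex. It contains $v^\circ=\rho e_0+e_N$, where $e_j$ is the $j$th unit vector. For $z\in\mathbb R^{N+1}$ put
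\begin{equation}
\label{eq:V}
V(z)=\max_{v\in\mathcal V}\big\{\langle v,z\rangle-A\,\Omega(v)\big\},
\end{equation}
and let $v(z)$ be the unique maximizer.

\begin{lemma}
\label{lem:V}
The function $V$ has the following properties.
\begin{enumerate}
\item[(a)] It is nondecreasing in each coordinate, $V(0)\le0$, and $V(z)\ge z_N+\rho z_0-A\,\Omega(v^\circ)$.
\item[(b)] For all $z$ and $d$, $V(z+d)\le V(z)+\langle v(z),d\rangle+\|d\|_2^2/(2A)$.
\item[(c)] Let $j\ge i+2$ and $\lambda=(j-i-1)/(j-i)$. If $v_i(z)>0$ and $v_j(z)>0$, then
\[
z_{i+1}-\lambda z_i-(1-\lambda)z_j\le-A .
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Part (a) follows from $v\ge0$, $\Omega\ge0$ and $v^\circ\in\mathcal V$.

For (b), the objective in (\ref{eq:V}) is quadratic with Hessian $-AI$. Hence for every $v\in\mathcal V$,
\[
\langle v,z\rangle-A\,\Omega(v)\le V(z)-\tfrac A2\|v-v(z)\|_2^2 .
\]
Add $\langle v,d\rangle$ to both sides, and use $\langle v-v(z),d\rangle\le\frac A2\|v-v(z)\|_2^2+\frac1{2A}\|d\|_2^2$.

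For (c), let $h=e_{i+1}-\lambda e_i-(1-\lambda)e_j$. Since $\sigma_{i+1}=\lambda\sigma_i+(1-\lambda)\sigma_j$, the point $v(z)+\epsilon h$ lies in $\mathcal V$ for small $\epsilon>0$. Optimality of $v(z)$ gives $\langle h,z\rangle\le A\langle h,\nabla\Omega(v(z))\rangle$. Now $\langle h,v(z)\rangle\le1+\rho$, and
\[
\sum_lh_l\sigma_l^2=-(\sigma_{i+1}-\sigma_i)(\sigma_j-\sigma_{i+1})\le-N^{-2}.
\]
Therefore $\langle h,\nabla\Omega(v(z))\rangle\le(1+\rho)-(2+\rho)=-1$.
\end{IEEEproof}

To a live history attach the vector $z(y^t)=(\ln Z_{y^t}(\sigma_j))_{0\le j\le N}$ and the potential
\[
\Psi(y^t)=\exp\{V(z(y^t))\}.
\]
Put $\Psi=0$ at all other histories. Part (c) gives the separation that we need.

\begin{lemma}
\label{lem:sep}
Let $y^t$ be live and $v=v(z(y^t))$. If $v_i>0$, $v_j>0$ and $|i-j|\ge2$, then
\[
\sum_{x^t}\min\{\pi_{\sigma_i}(x^t),\pi_{\sigma_j}(x^t)\}\le e^{-A}.
\]
\end{lemma}

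\begin{IEEEproof}
Take $i<j$ and $\lambda$ as in Lemma~\ref{lem:V}(c). Since $\min\{a,b\}\le a^\lambda b^{1-\lambda}$, the sum is at most
\[
\sum_{x^t}\pi_{\sigma_i}(x^t)^\lambda\pi_{\sigma_j}(x^t)^{1-\lambda}
=\frac{Z_{y^t}(\sigma_{i+1})}{Z_{y^t}(\sigma_i)^\lambda Z_{y^t}(\sigma_j)^{1-\lambda}}\le e^{-A}.
\]
\end{IEEEproof}

The next lemma says that the encoder can always shrink the potential at the required rate.

\begin{lemma}
\label{lem:step}
For every $\epsilon>0$ there are $r$ and $A$, depending only on $W$, $\rho$ and $\epsilon$, with the following property. Whatever the first $t$ steps of the strategy, at each history $y^t$ the distributions $P(\cdot\mid x^t,y^t)$ can be chosen so that
\[
\sum_y\Psi(y^ty)\le e^{-F(\rho)+\epsilon}\,\Psi(y^t).
\]
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:step}. The encoder collects neighboring orders into groups, which form a split. It assigns each input string to the group whose tilted posterior weighs it most, and it uses the input distributions that attain $G$ for this split.
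\end{IEEEproof}

\begin{proposition}[Lower Bound]
\label{prop:lower}
For all $\rho>0$ and $\epsilon>0$ there is a constant $c$ such that $D_n(\rho)\le c\,e^{-n(F(\rho)-\epsilon)}$ for every $n$.
\end{proposition}

\begin{IEEEproof}
Build the strategy one step at a time by Lemma~\ref{lem:step}. At the empty history $z=0$, so $\Psi\le1$ by Lemma~\ref{lem:V}(a). Therefore $\sum_{y^n}\Psi(y^n)\le e^{-n(F(\rho)-\epsilon)}$. Again by Lemma~\ref{lem:V}(a),
\[
Z_{y^n}(1)\,Z_{y^n}(0)^\rho\le e^{A\Omega(v^\circ)}\,\Psi(y^n).
\]
Sum over $y^n$ and take $c=e^{A\Omega(v^\circ)}$.
\end{IEEEproof}

\subsection{Reducing the Number of Terms}

Both simplifications of $F$ rest on one observation. Suppose that $\theta_j\le1$. The sum over $y$ in (\ref{eq:G}) is then concave in $P_j$, so it is minimized at a point mass. For the point mass at $x$, the $j$th factor equals $W(y|x)^{\theta_js_j}$.

\begin{proposition}
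\label{prop:card}
The infimum defining $F(\rho)$ may be restricted to splits with $k<2(1+\rho)$.
\end{proposition}

\begin{IEEEproof}
Suppose that two terms of $\nu$ satisfy $\theta:=\theta_i+\theta_j\le1$. Replace them by the single term $(\theta,(\theta_is_i+\theta_js_j)/\theta)$, obtaining a split $\nu'$. In $G(\nu')$ the new term may use a point mass, say at $x$. Its factor is then $W(y|x)^{\theta_is_i+\theta_js_j}$. The two old terms produce the same factor if both use that point mass. Hence $G(\nu')\le G(\nu)$.

After finitely many such replacements, either $k=1$ or $\theta_i+\theta_j>1$ for all $i\ne j$. In the second case, summing over pairs gives $(k-1)(1+\rho)>k(k-1)/2$.
\end{IEEEproof}

\begin{proposition}
\label{prop:closed}
For every $\rho>0$, we have $F(\rho)\ge\min\{E_0(\rho),\Gamma\}$. Equality holds if $\rho\le1$.
\end{proposition}

\begin{IEEEproof}
The one-term split has value $E_0(\rho)$. If $k\ge2$, let $P_1$ be the point mass at $x'$ and let all other $P_j$ be the point mass at $x$. With $a=\theta_1s_1$, the product in (\ref{eq:G}) becomes $W(y|x)^{1-a}W(y|x')^a$. Thus $G(\nu)\ge\Gamma(a)\ge\Gamma$.

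Now let $\rho\le1$ and $a\in[0,1]$. Take
\[
\theta_1=a+\rho(1-a),\qquad\theta_2=1-a+\rho a,\qquad s_1=\frac a{\theta_1},\qquad s_2=\frac{1-a}{\theta_2}.
\]
This is a split, and both weights lie in $(0,1]$. Both terms may therefore use point masses, so its value is exactly $\Gamma(a)$. Together with (\ref{eq:Ffinite}), this gives equality.
\end{IEEEproof}

\subsection{Summary of the Results}

\begin{theorem}
\label{thm:main}
For every DMC and every $\rho>0$,
\[
C_{\rm fb}(\rho)=\frac{F(\rho)}\rho=\frac1\rho\ \inf_{\nu:\ k<2(1+\rho)}G(\nu),
\]
and for every $R\ge0$,
\[
\lim_{n\to\infty}\frac1n\ln\Lambda_n(\lceil e^{nR}\rceil,\rho)=\max\{0,\rho R-F(\rho)\}.
\]
If $\rho\le1$, then $F(\rho)=\min\{E_0(\rho),\Gamma\}$.
\end{theorem}

\begin{IEEEproof}
Propositions \ref{prop:upper} and \ref{prop:lower} show that $-\frac1n\ln D_n(\rho)\to F(\rho)$. Apply Corollary~\ref{cor:equiv} and Propositions \ref{prop:card} and \ref{prop:closed}.
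\end{IEEEproof}

\section{Examples}
\label{sec:examples}

We now evaluate the formula, recovering the known cases along the way.

\begin{example}[Attaining the cutoff rate]
By Proposition~\ref{prop:closed} and (\ref{eq:Ffinite}),
\[
C_{\rm fb}(\rho)=E_0(\rho)/\rho\qquad\text{whenever } E_0(\rho)\le\Gamma .
\]
If two inputs have no output in common, then $\Gamma=\infty$, and we recover the theorem of Bunte \& Lapidoth \cite{BL}.

Now let $0<q^*<1$, and take a pair $x,x'$ attaining $\Gamma(0)$. H\"{o}lder's inequality bounds its sum in (\ref{eq:Gamma}) by $(1-q^*)^{1-a}$. Since $\Gamma(a)=\Gamma(1-a)$, we get $\Gamma\ge\Gamma(0)/2>0$. Also $E_0(\rho)\le\rho\ln|\X|$. So the listsize capacity with feedback equals the cutoff rate for all
\[
\rho\le\frac{-\ln(1-q^*)}{2\ln|\X|}.
\]
Finally, if $q^*=0$, then all inputs reach the same outputs. The split $((1,1),(\rho,0))$ then has value zero, and $C_{\rm fb}(\rho)=0$.
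\end{example}

\begin{example}[A channel that sometimes reveals its input]
\label{ex:reveal}
Let $|\X|\ge2$. Suppose that the outputs in a set $\Y_c$ are reachable from every input, and that each remaining output is reachable from only one input. Suppose also that $W(\Y_c|x)=1-\delta$ for all $x$, where $\delta<1$. Every binary-input symmetric channel that is not noiseless has this form. We claim that, for all $\rho>0$,
\begin{equation}
\label{eq:reveal}
C_{\rm fb}(\rho)=\frac1\rho\min\Big\{E_0(\rho),\ \ln\frac1{1-\delta}\Big\}.
\end{equation}
For $x\ne x'$, H\"{o}lder's inequality bounds the sum in (\ref{eq:Gamma}) by $1-\delta$. So $\Gamma\ge-\ln(1-\delta)$, and Proposition~\ref{prop:closed} gives ``$\ge$''. For the split $((1,1),(\rho,0))$, the outputs in $\Y_c$ contribute $1-\delta$ to the sum in (\ref{eq:G}), whatever $P_1$ and $P_2$ are. With (\ref{eq:Ffinite}), this gives ``$\le$''.

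For $\delta>0$, the lower bound in (\ref{eq:BL}) is strictly smaller than (\ref{eq:reveal}). Indeed, it is strictly less than both $R^*(\rho)$ and $-\ln(1-\delta)/\rho$, and $R^*(\rho)\le C_{\rm fb}$'s upper bound $E_0(\rho)/\rho$ because $E_0(\xi)$ is nondecreasing and $E_0(\xi)/\xi$ is nonincreasing.

For instance, let the channel reveal its binary input with probability $0.2$, and otherwise act as a binary symmetric channel with crossover probability $0.1$. The receiver knows which case occurred. At $\rho=1$ the bounds in (\ref{eq:BL}) are about $0.09$ and $0.30$. The capacity is $\ln1.25\approx0.22$.
\end{example}

\begin{example}[An interior minimizer]
One might expect $\Gamma(0)$, the constant that appears in (\ref{eq:BL}), to be able to replace $\Gamma$ in (\ref{eq:closed}). It cannot. Consider four inputs whose output is a pair of independent bits $(Y_1,Y_2)$, with the following probabilities of a one.
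\[
\begin{array}{c|cccc}
x&1&2&3&4\\ \hline
\Pr\{Y_1=1\}&0.1&0&0.01&0.01\\
\Pr\{Y_2=1\}&0.5&0.5&0.2&0.8
\end{array}
\]
Here $\Gamma(0)=\ln(10/9)$. The uniform distribution on inputs 3 and 4 shows that $E_0(1)\ge\ln(10/9)$. At $a=0.1$, the pair $(x,x')=(1,2)$ gives $0.9\ln(10/9)\approx0.095$. The pairs $(3,4)$ and $(4,3)$ give about $0.077$, and every other pair gives less than $0.04$. Hence
\[
C_{\rm fb}(1)\le0.9\ln(10/9)<\min\{E_0(1),\Gamma(0)\}.
\]
\end{example}

\begin{example}[Factorizable channels]
Suppose that $W(y|x)=\alpha(x)\beta(y)$ whenever $W(y|x)>0$, with $\alpha$ and $\beta$ positive. Such channels are known to attain the cutoff rate even without feedback \cite{Telatar,BL}. We check that the formula agrees. Let $\bar s=1/(1+\rho)$ and let $P$ attain $E_0(\rho)$. Given a split, take
\[
P_j(x)=\frac{P(x)\alpha(x)^{\bar s-s_j}}{b_j},\qquad b_j=\sum_xP(x)\alpha(x)^{\bar s-s_j}.
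\]
The product in (\ref{eq:G}) is then $\big(\sum_xP(x)W(y|x)^{\bar s}\big)^{1+\rho}\big/\prod_jb_j^{\theta_j}$. Since $\sum_j\theta_j(\bar s-s_j)=0$, Jensen's inequality gives $\prod_jb_j^{\theta_j}\ge1$. Hence $G(\nu)\ge E_0(\rho)$ for every split, and $F(\rho)=E_0(\rho)$.

The Z-channel with crossover probability $p\in(0,1)$ is factorizable. It has $\Gamma=\frac12\ln(1/p)$, while $E_0(\rho)\to\ln(1/p)$ as $\rho\to\infty$. So (\ref{eq:closed}) does not extend to all $\rho$.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

Each way of dividing the list-size moment among R\'{e}nyi orders gives a limit on the rate. With feedback, the encoder can meet the tightest of these limits. This determines the listsize capacity with feedback of every DMC.

The following questions remain.
\begin{itemize}
\item For $\rho\le1$, two-term splits suffice. We do not know whether more terms are ever needed when $\rho>1$.
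\item Our codes use random coding and feed back every output. Is there an efficient construction, and how much feedback is necessary?
\item For continuous outputs, the proof of Lemma~\ref{lem:step} would have to do without a smallest positive transition probability. Does the formula persist?
\end{itemize}

\appendices

\section{Proof of Proposition \ref{prop:random}}
\label{app:random}

Take a strategy $P$ attaining $D_n(\rho)$. For each message, independently, generate an encoding rule as follows. Proceeding in order of increasing $t$, draw $f_t(m,y^{t-1})$ from $P(\cdot\mid x^{t-1},y^{t-1})$, where $x^{t-1}$ is the string already assigned to $m$ along $y^{t-1}$. Along any fixed $y^n$, the input string of each message then has distribution $P(\cdot\|y^{n-1})$.

By symmetry we may assume that message 1 is sent. The output $Y^n$ has distribution $Z_{y^n}(1)$ and is independent of the rules of the other messages. Given $Y^n$, the number $B=|\cL(Y^n)|-1$ is therefore binomial, with $M-1$ trials and success probability $Z_{Y^n}(0)$. Put $T=MZ_{Y^n}(0)$. By (\ref{eq:D}), $\E[T^\rho]=u$.

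If $\rho\le1$, then $(1+B)^\rho\le1+B^\rho$. Jensen's inequality gives $\E[B^\rho\mid Y^n]\le T^\rho$, and so $\E[(1+B)^\rho]\le1+u$.

If $\rho>1$, then $(1+B)^\rho\le1+2^\rho B^\rho$, because $B$ is a nonnegative integer. Let $l=\lceil\rho\rceil$. The $i$th conditional factorial moment of $B$ is at most $T^i$. Expanding $B^l$ in falling factorials gives
\[
\E[B^l\mid Y^n]\le b_l\max\{T,T^l\},
\]
where $b_l\ge1$ is the $l$th Bell number. When $T\le1$ we use $B^\rho\le B^l$, and when $T>1$ we use Jensen's inequality. In both cases,
\[
\E[B^\rho\mid Y^n]\le b_l(T+T^\rho).
\]
Since $\E[T]\le u^{1/\rho}$, we obtain $\E[(1+B)^\rho]\le1+2^\rho b_l(u^{1/\rho}+u)$.

These bounds hold on average over the ensemble, so some deterministic code satisfies them. \hfill\IEEEQEDclosed

\section{Proof of Lemma \ref{lem:step}}
\label{app:step}

If $y^t$ is not live, both sides are zero. So let $y^t$ be live, and write $z=z(y^t)$, $v=v(z)$ and $F=F(\rho)$. Let $w$ be the smallest positive entry of $W$, and put
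\[
\delta=\frac1r\Big(1+\frac{3(1+\rho)^2}{\rho}\Big).
\]
We take $A$ large enough that $(N+1)e^{-A}\le1/A$. The proof has four steps.

\noindent{\bf Step 1}: \emph{Grouping the orders.} Some residue class modulo $r$ carries $v$-mass at most $(1+\rho)/r$. Delete its indices from $\{0,\dots,N\}$. What remains consists of at most $r+1$ runs of consecutive indices. Within a run, the orders $\sigma_j$ differ by less than $1/r$. Indices in different runs differ by at least two.

Next delete every run whose $v$-mass is less than $1/r^2$. This removes mass at most $(r+1)/r^2\le2/r$. Call the surviving runs $I_1,\dots,I_k$, and let $\beta_c=\sum_{j\in I_c}v_j$. Then
\begin{equation}
\label{eq:beta}
\beta_c\ge\frac1{r^2},\qquad\sum_c\beta_c=(1-\omega)(1+\rho),\qquad\text{where }0\le\omega\le\frac3r<1 .
\end{equation}

\noindent{\bf Step 2}: \emph{Forming a split.} Put
\[
\theta_c=\frac{\beta_c}{1-\omega},\qquad
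m_c=\frac1{\beta_c}\sum_{j\in I_c}v_j\sigma_j,\qquad
\bar m=\frac{\sum_c\theta_cm_c}{1+\rho},\qquad
\bar s=\frac1{1+\rho}.
\]
Thus $\bar s$ is the mean order under $v/(1+\rho)$, and $\bar m$ is the mean after a fraction $\omega$ of the mass has been deleted. All orders lie in $[0,1]$, so $|\bar m-\bar s|\le\omega$. Define
\[
s_c=\begin{cases}
m_c\,\bar s/\bar m,&\text{if }\bar m\ge\bar s,\\[2pt]
1-(1-m_c)(1-\bar s)/(1-\bar m),&\text{if }\bar m<\bar s.
\end{cases}
\]
In either case $s_c\in[0,1]$ and $\sum_c\theta_cs_c=1$, so $\nu=((\theta_c,s_c))_{c\le k}$ is a split. Moreover, $|s_c-m_c|$ is at most $\omega/\bar s$ in the first case and at most $\omega/(1-\bar s)$ in the second. Both bounds are at most $\omega(1+\rho)^2/\rho$. Hence
\begin{equation}
\label{eq:close}
|s_c-\sigma_j|\le\delta\qquad\text{for all } j\in I_c .
\end{equation}
Let $P_1,\dots,P_k$ attain $G(\nu)$, and put $K_c(y)=\sum_xP_c(x)W(y|x)^{s_c}\in[0,1]$. Since $G(\nu)\ge F$,
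\begin{equation}
\label{eq:K}
\sum_y\prod_cK_c(y)^{\theta_c}\le e^{-F}.
\end{equation}

\noindent{\bf Step 3}: \emph{Choosing the next input.} Call an index $j$ \emph{active} if it lies in a surviving run and $v_j>0$. For each string $x^t$, pick an active $j$ that maximizes $\pi_{\sigma_j}(x^t)$. If this $j$ lies in $I_c$, assign $x^t$ to run $c$ and set $P(\cdot\mid x^t,y^t)=P_c$.

Fix an active $j\in I_c$. If a string is assigned to another run, then $\pi_{\sigma_j}(x^t)\le\pi_{\sigma_i}(x^t)$ for some active $i$ with $|i-j|\ge2$. By Lemma~\ref{lem:sep}, the total $\pi_{\sigma_j}$-probability of such strings is at most $(N+1)e^{-A}\le1/A$. By (\ref{eq:close}), $W(y|x)^{\sigma_j}\le w^{-\delta}W(y|x)^{s_c}$; this also holds when $W(y|x)=0$, by (\ref{eq:conv}). Now (\ref{eq:rec}) gives
\begin{equation}
\label{eq:ratio}
\frac{Z_{y^ty}(\sigma_j)}{Z_{y^t}(\sigma_j)}\le\sum_xP_c(x)W(y|x)^{\sigma_j}+\frac1A\le w^{-\delta}\Big(K_c(y)+\frac1A\Big).
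\end{equation}

\noindent{\bf Step 4}: \emph{Bounding the potential.} For active $j$, let $d_j(y)$ be the logarithm of the right-hand side of (\ref{eq:ratio}). For all other $j$, let $d_j(y)=0$. Then $|d_j(y)|\le\delta\ln(1/w)+\ln A$.

The ratios in (\ref{eq:rec}) are at most one, so $z(y^ty)\le z+d(y)$ coordinatewise whenever $y^ty$ is live. Parts (a) and (b) of Lemma~\ref{lem:V} give
\begin{equation}
\label{eq:Psi}
\frac{\Psi(y^ty)}{\Psi(y^t)}\le e^{\eta}\,w^{-\delta(1+\rho)}\prod_c\Big(K_c(y)+\frac1A\Big)^{\beta_c},
\qquad
\eta=\frac{(N+1)\big(\delta\ln\frac1w+\ln A\big)^2}{2A}.
\end{equation}
This inequality is trivial when $y^ty$ is not live.

We bound the product in (\ref{eq:Psi}) in two cases. If $K_c(y)\ge A^{-1/2}$ for all $c$, it is at most
\[
(1+A^{-1/2})^{1+\rho}\prod_cK_c(y)^{\beta_c}.
\]
Otherwise, one of the numbers $K_c(y)+1/A$ is at most $2A^{-1/2}\le1$, and all are at most $2$. By (\ref{eq:beta}), the product is then at most $2^{1+\rho}(2A^{-1/2})^{1/r^2}$.

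Since $\beta_c=(1-\omega)\theta_c$, H\"{o}lder's inequality and (\ref{eq:K}) give
\[
\sum_y\prod_cK_c(y)^{\beta_c}\le|\Y|^{\omega}e^{-(1-\omega)F}\le\big(|\Y|e^F\big)^{3/r}e^{-F}.
\]
Summing (\ref{eq:Psi}) over $y$, we conclude that $\sum_y\Psi(y^ty)\le\kappa(r,A)\,\Psi(y^t)$, where
\[
\kappa(r,A)=e^{\eta}w^{-\delta(1+\rho)}\Big[(1+A^{-1/2})^{1+\rho}\big(|\Y|e^F\big)^{3/r}e^{-F}+|\Y|\,2^{1+\rho}\big(2A^{-1/2}\big)^{1/r^2}\Big].
\]
This constant does not depend on the history. For fixed $r$,
\[
\lim_{A\to\infty}\kappa(r,A)=w^{-\delta(1+\rho)}\big(|\Y|e^F\big)^{3/r}e^{-F},
\]
and the right-hand side tends to $e^{-F}$ as $r\to\infty$. Choosing first $r$ and then $A$ large enough makes $\kappa(r,A)\le e^{-F+\epsilon}$. \hfill\IEEEQEDclosed

\end{document}
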